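\documentclass[11pt]{article}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=gray]{hyperref}

\definecolor{lightgray}{rgb}{.85,.85,.85}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title{Approximating Directed Spanners without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the sparsest $k$-spanner of a
directed graph admits a polynomial time $\tilde{O}(\sqrt{n})$-approximation,
a theorem of Bhattacharyya and Makarychev~\cite{BM10}. The algorithm needs
only random sampling and shortest paths. The proof also lowers the ratio from
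$O(\sqrt{n}\log n)$ to $O(\sqrt{n\log n})$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph on $n$ vertices with nonnegative edge
lengths $\ell$, and let $k\geq 1$. A spanning subgraph $H$ is a
{\em $k$-spanner} of $G$ if
\begin{equation*}
\dist_H(u,v)\leq k\cdot \dist_G(u,v)\qquad\text{for all } u,v\in V.
\end{equation*}
Sparse spanners~\cite{PS89} are used, among other things, to synchronize
networks~\cite{PU89} and to route messages~\cite{TZ01}. The problem
{\sc Directed $k$-Spanner} asks for a $k$-spanner with as few edges as
possible. We write $\OPT$ for this number of edges.

For $k\geq 3$, Elkin and Peleg~\cite{EP07} ruled out an approximation ratio of
$2^{\log^{1-\varepsilon}n}$ unless \textsf{NP} has quasi-polynomial time
algorithms. Following work of Bhattacharyya et al.~\cite{BGJRW09}, Dinitz and
Krauthgamer~\cite{DK11} obtained the ratio $\tilde{O}(n^{2/3})$ for every $k$,
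and Bhattacharyya and Makarychev~\cite{BM10} reduced it to
$O(\sqrt{n}\log n)$. These two algorithms round a linear program (LP) with
exponentially many variables, which is solved by the ellipsoid method together
with an approximation scheme for constrained shortest paths. Berman,
Bhattacharyya, Makarychev, Raskhodnikova and Yaroslavtsev~\cite{BBMRY13} gave
the simplest proof of the $O(\sqrt{n}\log n)$ bound that we know of. They apply
the ellipsoid method to a covering LP, with the rounding procedure as a
separation oracle. The analyses in \cite{BM10} and \cite{BBMRY13} both split
the edges $(u,v)$ into two cases, according to how many vertices lie on short
paths from $u$ to $v$, and handle one case by a union bound over
arborescences. B\"okler, Chimani and Jasper~\cite{BCJ25} have since given
simple algorithms for a more general problem, but with ratios $|E|$ and
$O(n\log n)$.

We prove the following theorem with no LP, no such case distinction and no
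counting of arborescences.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm that, given $k\geq 1$ and a
directed graph with nonnegative edge lengths, always outputs a $k$-spanner,
whose expected number of edges is $O(\sqrt{n\log n})\cdot\OPT$. The implied
constant is absolute.
\end{theorem}

The algorithm samples some edges and some shortest-path trees. If the sample is
not a spanner, it doubles the weights of edges that would have helped, and
samples again. Trees with random roots were used in this way in
\cite{BGJRW09,DK11}. The set of helpful edges and Claim~\ref{claim:path} are
adapted from~\cite{BM10}. The doubling scheme is Clarkson's~\cite{Cla95}, in
the form used for hitting sets by Br\"onnimann and Goodrich~\cite{BG95}.
Claim~\ref{claim:sample} compares a sample with a random subsample, a device
familiar from exponential decay lemmas in computational
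geometry~\cite{CF90,AMS98}; the bound for stable compression schemes
in~\cite{BHMZ20} is closely related. What appears to be new is the use of these
last two ideas for spanners, and the observation that subsampling at the rate
at which roots are chosen merges the two cases of the earlier proofs. None of
the cited results is assumed below.

\section{Proof of Main Result}

Logarithms are natural, and subgraphs are identified with their edge sets. We
delete loops and keep only a shortest edge among parallel ones, so that
$m=|E|\leq n^2$. We assume $m\geq 1$.

\subsection{Trees and improving edges}

For an edge $(u,v)\in E$, let $\calP_{u,v}$ be the set of paths from $u$ to $v$
of length at most $k\,\ell(u,v)$. An edge set {\em settles} $(u,v)$ if it
contains such a path. It is a $k$-spanner exactly when it settles every edge,
since the edges of a shortest path can be replaced one at a time. Every path in
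$\calP_{u,v}$ stays inside
$$\calV_{u,v}=\{z\in V:\ \dist_G(u,z)+\dist_G(z,v)\leq k\,\ell(u,v)\}.$$

Let $T(z)$ be the union of a shortest-path tree out of $z$ and a shortest-path
tree into $z$. Then $T(z)$ settles $(u,v)$ whenever $z\in\calV_{u,v}$. Also
$|T(z)|\leq 2\,\OPT$. Indeed, the edges of the outward tree have distinct
heads, and every spanner has an edge entering each of these heads. The inward
tree is symmetric.

Given $(u,v)\in E$ and $R\subseteq E$, let $d_R(z)\in[0,\infty]$ be the
distance from $u$ to $z$ in the subgraph of $R$ induced on $\calV_{u,v}$. The
set of {\em improving edges} is
$$S_{u,v}(R)=\{(y,z)\in E:\ y,z\in\calV_{u,v},\ \ d_R(y)+\ell(y,z)<d_R(z)\}.$$
By the triangle inequality, $S_{u,v}(R)$ is disjoint from $R$.

\subsection{Finding the \texorpdfstring{$k$}{k}-spanner}

Put $q=\lceil 3\sqrt{n\log n}\,\rceil$. If $q>n$, we simply output
$\bigcup_{z\in V}T(z)$, a spanner with at most $2q\cdot\OPT$ edges. So assume
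$q\leq n$, which implies $n\geq 9\log n>6$. The algorithm keeps a weight $w(e)$
on each edge, and $w(S)$ denotes the total weight of a set $S$. The parameter
$b$ is a guess for $\OPT$.

\begin{center}
\colorbox{lightgray}{
\begin{minipage}{6in}
\smallskip
For $b=1,2,\dots,m$, reset all weights to $1$ and perform $6bn$ rounds of the
following steps.
\begin{enumerate}
\item Choose a uniformly random set $Q$ of $q$ vertices. Independently, make
$2qb$ independent draws from $E$, each giving $e$ with probability
$w(e)/w(E)$. Let $R$ be the set of edges drawn, and let
$H=R\cup\bigcup_{z\in Q}T(z)$.
\item If $H$ is a $k$-spanner, output $H$ and stop.
\item Otherwise, take any edge $(u,v)$ that $H$ does not settle, and double the
weight of every edge in $S_{u,v}(R)$.
\end{enumerate}
If no round produces a spanner, output $E$.
\smallskip
\end{minipage}}
\end{center}

The output is always a $k$-spanner. There are at most $6m^2n$ rounds, each
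consisting of sampling and shortest-path computations, and the weights are
integers of $O(mn)$ bits. Hence the running time is polynomial.

\subsection{Size of the spanner}

\begin{theorem}\label{thm:size}
With probability at least $1-n^{-3}$, the output has at most $4q\cdot\OPT$
edges.
\end{theorem}

Theorem~\ref{thm:main} follows, because the expected size is then at most
$4q\cdot\OPT+n^{-3}m\leq(12\sqrt{n\log n}+5)\,\OPT$.

\begin{proof}
Call a set $S\subseteq E$ {\em heavy} if $w(S)>w(E)/(2b)$. We use two claims,
whose proofs are in Section~\ref{sec:claims}.

\begin{claim}\label{claim:path}
If $R$ does not settle $(u,v)$, then every path in $\calP_{u,v}$ has an edge in
$S_{u,v}(R)$.
\end{claim}

\begin{claim}\label{claim:sample}
Fix $(u,v)\in E$, an integer $b\geq1$ and nonnegative weights with $w(E)>0$,
and perform Step~1. The probability that $H$ does not settle $(u,v)$ and
$S_{u,v}(R)$ is heavy is at most $n^{-9}$.
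\end{claim}

As long as $b\leq\OPT$, every candidate $H$ has at most
$2qb+2q\cdot\OPT\leq 4q\cdot\OPT$ edges. It is therefore enough to show that,
if the algorithm reaches $b=\OPT$, it stops in one of the next $6bn$ rounds
with probability at least $1-n^{-3}$.

Apply Claim~\ref{claim:sample} to each edge in each of these rounds,
conditionally on the earlier rounds. The probability that one of these rounds
doubles a heavy set is at most $6bn\cdot m\cdot n^{-9}\leq 6n^{-4}\leq n^{-3}$.

Suppose that no heavy set is doubled and yet all $6bn$ rounds fail. Each round
multiplies $w(E)$ by at most $1+1/(2b)$, so at the end
$$w(E)\leq m\Big(1+\frac{1}{2b}\Big)^{6bn}\leq n^2\exp(3n)<2^{6n},$$
where we used $n^2<3^n$ and $3\exp(3)<64$. On the other hand, fix an optimal
spanner. It contains a path from every $\calP_{u,v}$, so by
Claim~\ref{claim:path} each round doubles the weight of at least one of its $b$
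edges. One of these edges is thus doubled at least $6n$ times, and its weight
alone is at least $2^{6n}$. This is a contradiction.
\end{proof}

\subsection{Proofs of the two claims}\label{sec:claims}

In both proofs $(u,v)$ is fixed, and we write $S(\cdot)$ for $S_{u,v}(\cdot)$.

\begin{proof}[Proof of Claim~\ref{claim:path}]
Suppose that a path in $\calP_{u,v}$ avoids $S(R)$. Each of its edges $(y,z)$
satisfies $d_R(z)\leq d_R(y)+\ell(y,z)$. Following the path from $d_R(u)=0$
gives $d_R(v)\leq k\,\ell(u,v)$, so $R$ settles $(u,v)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:sample}]
Let $s=|\calV_{u,v}|$ and $\rho=q/n$. If $H$ does not settle $(u,v)$, then $Q$
misses $\calV_{u,v}$. This has probability at most $(1-\rho)^s$: given that $Q$
misses $i$ specified vertices, it contains any other one with probability
$q/(n-i)\geq\rho$. Since $Q$ and $R$ are independent, the probability in the
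claim is at most
\begin{equation}\label{eq:product}
(1-\rho)^s\cdot\Pr\big(S(R)\text{ is heavy}\big).
\end{equation}

For the analysis only, {\em mark} each of the $2qb$ draws independently with
probability $\rho$, and let $A\subseteq R$ be the set of edges given by the
unmarked draws. Once the outcomes of all draws are fixed, the finite distances
$d_R$ are realized by a shortest-path tree in $R$ with fewer than $s$ edges.
For each tree edge, select one draw that gave it. With probability at least
$(1-\rho)^s$, no selected draw is marked. In that event $A$ contains the tree,
so $d_A=d_R$ and $S(A)=S(R)$. As no draw at all lands in $S(R)$, we conclude
that \eqref{eq:product} is at most
\begin{equation}\label{eq:miss}
\Pr\big(S(A)\text{ is heavy and no marked draw lands in }S(A)\big).
\end{equation}

Now reveal the marks and the unmarked draws first. They determine $S(A)$ and
the number $M$ of marked draws, while the marked draws remain independent with
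their original distribution. If $S(A)$ is heavy, each marked draw misses it
with probability at most $1-1/(2b)$. Since $M$ is binomial with parameters
$2qb$ and $\rho$, the probability \eqref{eq:miss} is at most
\[
\mathbb{E}\Big[\Big(1-\frac{1}{2b}\Big)^{M}\Big]
=\Big(1-\frac{\rho}{2b}\Big)^{2qb}
\leq\exp(-\rho q)=\exp(-q^2/n)\leq n^{-9}.\qedhere
\]
\end{proof}

\section{Conclusion}

Sampling and weight doubling give an $O(\sqrt{n\log n})$-approximation for
{\sc Directed $k$-Spanner}, for every $k$ and all nonnegative lengths. The
saving of $\sqrt{\log n}$ over \cite{BM10,BBMRY13} comes from dropping the
union bound over the roughly $s^s$ arborescences on $s$ vertices. We have not
tried to optimize the running time.

The two claims also give a short rounding argument for the flow LP of
\cite{DK11,BM10}. A feasible solution assigns capacities $x_e$ that support,
for each edge $(u,v)$, a unit flow along paths in $\calP_{u,v}$. Perform
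Step~1 once, with $w=x$ and $b=\lceil x(E)\rceil$. If $H$ does not settle
$(u,v)$, then by Claim~\ref{claim:path} all of this flow crosses $S_{u,v}(R)$,
which therefore has weight at least $1$ and is heavy. By
Claim~\ref{claim:sample}, $H$ is a $k$-spanner with probability at least
$1-n^{-7}$, and it has at most $2q(b+\OPT)$ edges.

\end{document}
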